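# Crossed micropillars for cavity optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a micropillar resonator whose compression mode cannot propagate along its support. Two silicon pillars cross at their common node, oscillate in phase opposition, and are held by stems that may be as thick as the pillars. In three-dimensional anisotropic elasticity, we prove that the mode has a frequency between 3.3 and 4.6 MHz, an effective mass below 21 µg, and a clamping-limited quality factor above $10^{12}$ on any passive mount. No dimension has to be tuned. The best micropillar reported so far is limited by clamping to $7\times10^7$, or $1.2\times10^8$ in simulation. We also show that a larger number of arms suppresses the effect of misalignments to any chosen order. These results are theoretical and concern clamping loss only.

---

Cooling a mirror of tens of micrograms to its quantum ground state at a few MHz requires an extremely weak coupling to the environment. The quartz micropillar of Kuhn *et al.* [1] was designed for this purpose. It reached $Q=1.8\times10^6$ at 3.66 MHz, for an expected effective mass of 25 µg. The best later version we know of has a mass of 33 µg and $Q=7\times10^7$, and was cooled to 20 phonons [2]. Its quality factor is attributed to clamping loss, for which simulation gives a limit of $1.2\times10^8$.

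The support of such a pillar must meet two requirements. First, it must not carry the vibration away. In Refs. [1,2], the Poisson effect at the node drives the supporting membrane. It is compensated by a numerically balanced frame, which needs a structure symmetric about its median plane, and the remaining loss depends on the mounting. Second, the support must remove the heat of the absorbed light, which limited the cooling in Ref. [2]. The two requirements conflict, since a high $Q$ is obtained by thinning the membrane to about 10 µm.

Other resonators avoid clamping loss with phononic shields [3,4] or with an interference tuned by the geometry [5,6]. Modes of azimuthal order two or more are also known to couple weakly to a central stem, as in disk gyroscopes [7]. The closest work is that of Chen *et al.* [5], who simulated such a mode of a sphere and found $Q\simeq10^8$, limited by numerical precision, for all stem radii considered. The underlying mechanism, a symmetry class with a nonzero cutoff frequency, is classical in the theory of trapped modes [8–10]. To our knowledge, it has not been used for a light piston-like mirror, nor turned into a guaranteed quality factor.

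In this letter, we replace the frame by a second pillar. The two pillars lie along $x$ and $y$, cross at their centers, and are held there by stems along $z$. One extends while the other contracts, so that their Poisson effects on the stems cancel by symmetry. For pillars 1 mm long and 80 µm wide, and stems 1.1 mm long and up to 80 µm wide, we prove that

$$3.3\ \mathrm{MHz}\le\frac{\omega}{2\pi}\le4.6\ \mathrm{MHz},\qquad 10\ \mu\mathrm g\le M\le21\ \mu\mathrm g,\qquad Q_{\rm cl}>10^{12}.\tag{1}$$

Here $M$ is the effective mass for the mean displacement of an end face, and $Q_{\rm cl}$ is the quality factor due to clamping alone. Since a resonant mount can make a ring-down non-exponential, we define it through the motion itself. We write $Q_{\rm cl}\ge1/2\delta$ when the free motion departs from an undamped oscillation by a relative amount of at most $\delta(1+\omega t)$ in the energy norm. This corresponds to the initial slope of a ring-down with $Q=1/2\delta$.

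We first bound the cutoff of the stem and the decay of a mode along it, then attach the stem to an arbitrary mount. We next determine the frequency and mass of the cross, and finally consider fabrication errors.

The device consists of a bounded head, which includes any mirror coatings, and one or two square stems of width $w$, taken at first to be infinitely long. The stems are cut along the axes of a cubic crystal, and all exposed faces are free. With $\varepsilon$ the strain and $C$ the stiffness tensor, we set

$$K(u,v)=\int\varepsilon(u):C:\varepsilon(v),\qquad\langle u,v\rangle=\int\rho\,u\cdot v .$$

A mode $\phi$ satisfies $K(\phi,v)=\omega^2\langle\phi,v\rangle$ for every field $v$. Numerical values are for silicon [11], with $c_{11}=166$, $c_{12}=64$, $c_{44}=80$ GPa and $\rho=2330\ \mathrm{kg/m^3}$. We write $c'=c_{11}-c_{12}=102$ GPa.

We assume only that the head has the mirror planes $x=0$, $y=0$ and $x=y$. We call a vector field *quadrupolar* if it is even under the first two reflections and odd under the third. The equations of motion preserve this class.

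Our estimates rest on a few inequalities for a square bar of width $\pi p$ along $z$. Let $u$ be even under the reflections in $x=0$ and $y=0$. Let $u_\perp=(u_x,u_y)$, and let $\tilde u$ be $u_z$ minus its average over the cross-section. With $\|\cdot\|$ the $L^2$ norm on the bar, define

$$X^2=\|\varepsilon_{xx}\|^2+\|\varepsilon_{yy}\|^2,\quad Z=\|\varepsilon_{zz}\|,\quad G=\|\gamma\|,\quad\gamma=2(\varepsilon_{xz},\varepsilon_{yz}).$$

The energy density is $c'\sum_i\varepsilon_{ii}^2+c_{12}(\mathrm{tr}\,\varepsilon)^2+4c_{44}\sum_{i<j}\varepsilon_{ij}^2$, so

$$K(u,u)\ge c'(X^2+Z^2)+c_{44}G^2.\tag{2}$$

A function that vanishes at the middle of a segment of length $\pi p$ obeys Wirtinger's inequality $\int f^2\le p^2\int f'^2$. Applying it to $u_x$ along $x$ and to $u_y$ along $y$ gives

$$\|u_\perp\|\le pX.\tag{3}$$

To bound $\tilde u$, solve $-\Delta_\perp\psi=\tilde u$ in each cross-section, with zero normal derivative on the edge. As $\tilde u$ is even and has zero mean, its cosine expansion contains only wave numbers of at least $2/p$. Hence $\|\nabla_\perp\psi\|\le p\|\tilde u\|/2$ and $\|\nabla_\perp\partial_z\psi\|\le pZ/2$. Let $0\le\theta(z)\le1$ be a weight vanishing at the ends of the bar. Using $\nabla_\perp\tilde u=\gamma-\partial_zu_\perp$ and integrating by parts, we get

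$$\int\theta\tilde u^2=\int\theta\,\nabla_\perp\psi\cdot\gamma+\int\partial_z(\theta\nabla_\perp\psi)\cdot u_\perp\le\frac p2\|\tilde u\|\big(G+pX\max|\theta'|\big)+\frac{p^2}2XZ.\tag{4}$$

For an infinite bar we let $\theta\to1$. The inequality $p\|\tilde u\|G\le\|\tilde u\|^2+p^2G^2/4$ then gives

$$\|\tilde u\|^2\le p^2\left(G^2/4+XZ\right).\tag{5}$$

We now apply this to a stem, with $p=w/\pi$. For a quadrupolar field, $u_z$ is odd under the exchange of $x$ and $y$, so $\tilde u=u_z$. Define

$$T(u)=c_{11}u_z^2+c_{44}|u_\perp|^2,\qquad\alpha=p^2(c_{44}\kappa^2+\rho\omega^2),\qquad\beta=p^2(c_{11}\kappa^2+\rho\omega^2).$$

By Eqs. (3) and (5), $\omega^2\langle u,u\rangle+\kappa^2\int T\le\alpha X^2+\beta(G^2/4+XZ)$. Comparing with Eq. (2), every quadrupolar field supported in the stems satisfies

$$K(u,u)-\omega^2\langle u,u\rangle\ge\kappa^2\int T(u)\qquad\text{if}\quad\beta\le4c_{44}\ \text{ and }\ \beta^2\le4c'(c'-\alpha).\tag{6}$$

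Taking $\kappa=0$ shows that no quadrupolar wave propagates below the frequency $\omega_c$ given by

$$\rho\,\omega_c^2p^2=2(\sqrt2-1)\,c'.\tag{7}$$

This is within 9% of the true cutoff. Indeed, the Lamé mode $(\sin\frac xp\cos\frac yp,\,-\cos\frac xp\sin\frac yp,\,0)$ is an exact quadrupolar solution at $\rho\omega^2p^2=c'$. At 3.66 MHz, a silicon stem is thus below cutoff up to a width of 0.8 mm.

For thinner stems we use the explicit choice

$$\kappa=2.7/w,\qquad\text{valid when}\quad\rho\omega^2p^2\le1.24\ \mathrm{GPa}.\tag{8}$$

In that case $\alpha\le60.4$ GPa and $\beta\le123.9$ GPa, and both conditions of Eq. (6) hold.

The decay of a mode follows from a weighted estimate in the manner of Agmon [12]. Let $s$ be the distance from the head along a stem. For a function $\chi(s)$ that is constant on the head, expanding the strain of $\chi u$ gives

$$K(\chi u,\chi u)=K(u,\chi^2u)+\int\chi'^2\,T(u).\tag{9}$$

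Use this identity with a partition $\chi_1^2+\chi_2^2=1$ separating the head from the stems. Together with Eq. (6), it shows that $K(u,u)-\omega_c^2\langle u,u\rangle$ is nonnegative, up to an integral of $|u|^2$ over a bounded region. Such a term is compact, by Korn's inequality and Rellich's theorem [13]. The quadrupolar spectrum below $\omega_c$ therefore consists of isolated modes of finite energy. They have no radiation loss at all.

Let $\phi$ be such a mode, satisfying Eq. (8) and normalized by $\langle\phi,\phi\rangle=1$. Let $J(s)$ be the integral of $T(\phi)$ beyond $s$. Take $\chi=0$ on the head, $\chi=\sinh\kappa s$ up to some $s_1$, and $\chi$ constant afterwards. Equations (6) and (9) give $\int(\chi'^2-\kappa^2\chi^2)T\ge0$, that is,

$$J(0)-J(s_1)\ge J(s_1)\sinh^2\kappa s_1 .$$

With $V^2=c_{11}/\rho$ we have $J(0)\le V^2$, so

$$J(s)\le\frac{V^2}{\cosh^2\kappa s}\le4V^2e^{-2\kappa s}.\tag{10}$$

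Next, take in Eq. (9) a linear ramp from 0 at $s-1/\kappa$ to 1 at $s$. The part of $K(\phi,\phi)$ located beyond $s$ then obeys

$$K_{>s}\le\left(\kappa^2+\frac{\rho\omega^2}{c_{44}}\right)J(s-1/\kappa)\le\left(5.5\,\kappa Ve^{-\kappa s}\right)^2,\tag{11}$$

where we used $\rho\omega^2\le0.021\,c_{44}\kappa^2$, which follows from Eq. (8).

We now cut the stems at a length $\ell\ge2/\kappa$ and attach them to a mount. The mount need not be symmetric, and it may have a sharp resonance exactly at $\omega$. We require only passivity: starting from rest, it never returns more work than it has received.

We follow the classical quasimode method [14]. Let $v=\chi\phi$, where $\chi=1$ up to $s=\ell-1/\kappa$ and falls linearly to zero at $s=\ell$. For any field $y$, symmetric or not, $K(\phi,\chi y)=\omega^2\langle v,y\rangle$. The residual $r(y)=K(v,y)-\omega^2\langle v,y\rangle$ is therefore $r_1(y)+r_2(y)$, with

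$$r_1(y)=\int S(\phi):C:\varepsilon(y),\qquad r_2(y)=-\int\varepsilon(\phi):C:S(y).$$

Here $S(y)$ is the symmetric part of $y\otimes\nabla\chi$, so that $S(y):C:S(y)=\chi'^2T(y)$. The Cauchy–Schwarz inequality and Eqs. (10) and (11) give

$$|r_1(y)|\le A_1K(y,y)^{1/2},\qquad|r_2(y)|\le A_2\langle y,y\rangle^{1/2},$$

$$A_1=5.5\,\kappa Ve^{-\kappa\ell},\qquad A_2=15\,\kappa^2V^2e^{-\kappa\ell}.$$

Release the device from the displacement $v$, with the mount at rest, and write its motion as $v\cos\omega t+y(t)$. The deviation $y$ starts from rest and is driven by the force $-r\cos\omega t$. Since $v$ vanishes at the ends of the stems, the mount is moved by $y$ alone. By passivity, the energy of $y$ in the device satisfies

$$W(t)\le-\int_0^t r(\dot y)\cos\omega\tau\,d\tau .$$

Let $Y$ be the maximum of $\sqrt{2W}$ up to time $t$. Integrating the $r_1$ term by parts in time gives $Y^2/2\le Y[A_1(1+\omega t)+A_2t]$. For the mode itself $\sqrt{2W}=\omega$, so the relative deviation is

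$$\frac Y\omega\le2\left(\frac{A_1}\omega+\frac{A_2}{\omega^2}\right)(1+\omega t).\tag{12}$$

Set $\xi=\kappa V/\omega$, which exceeds 9.9 under Eq. (8). The prefactor in Eq. (12) is $(11\xi+30\xi^2)e^{-\kappa\ell}\le32\,\xi^2e^{-\kappa\ell}$. We obtain

$$Q_{\rm cl}\ge\frac1{64}\left(\frac{\omega w}{2.7\,V}\right)^2e^{2.7\,\ell/w}.\tag{13}$$

This bound holds for every head with the three mirror planes and every passive mount. It requires no balancing and no symmetry about the median plane.

It remains to show that the cross has a trapped mode of the required kind. We take two uncoated pillars of length $L=1$ mm and square section of width $b=80$ µm, along the crystal axes. Two stems of width $w\le b$ extend along $\pm z$. We consider quadrupolar fields that are also even under reflection in $z=0$. This last symmetry serves only to separate compression from out-of-plane bending. We write $P=b/\pi$ and $k=\pi/L$.

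An upper bound on the lowest frequency comes from the trial field

$$u=\big(g(y)g(z)\sin kx,\ -g(x)g(z)\sin ky,\ 0\big),$$

where the even function $g$ equals 1 up to $b/2$ and falls linearly to zero at $b$. In the energy, the cross term $\varepsilon_{xx}\varepsilon_{yy}$ is nonpositive, and the shear cross term vanishes. The component $u_x$ contributes $c_{11}k^2b^2L/2$ in its own pillar, and at most $(c_{11}+c_{44})k^2b^3/6$ in each of the four other branches. Its contribution to $\langle u,u\rangle$ is at least $\rho b^2L/2$. The same holds for $u_y$.

For a lower bound, we apply Wirtinger's inequality to $u_x$ and $u_y$, along segments of length at most $L$. We bound $u_z$ by Eq. (5) in the column $|x|,|y|<w/2$, and by Wirtinger's inequality along $z$ elsewhere. This gives $\|u\|^2\le(k^{-2}+P^2/2)K(u,u)/c'$. Altogether,

$$\frac{c'}{1+b^2/2L^2}\le\frac{\rho\omega^2}{k^2}\le c_{11}+\frac{4b}{3L}(c_{11}+c_{44}).\tag{14}$$

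The two bounds are 101.7 and 192.2 GPa, or 3.30 and 4.54 MHz. The upper one lies far below $\omega_c$, so a trapped mode $\phi$ exists in this range. It satisfies $\rho\omega^2P^2\le1.24$ GPa, so Eq. (8) applies. Thin-rod theory places the mode near 3.7 MHz.

To bound the mass, we first show that the motion is that of a piston. Each of the four arms has length $a=(L-b)/2$. We apply Eq. (4) along an arm, with $p=P$ and $\theta=\min(1,t/P)$, where $t$ is the distance to the nearer end. An integration by parts gives

$$\int(1-2\theta)\tilde u^2\le-2\int_{t<P}t\left(1-\frac tP\right)\tilde u\,\partial_t\tilde u\le\frac P2\|\tilde u\|Z .$$

Adding twice Eq. (4), we get $\|\tilde u\|^2\le P\|\tilde u\|(G+X+Z/2)+P^2XZ$. Hence, with Eq. (2),

$$\|\tilde u\|^2\le P^2\left[(G+X+Z/2)^2+2XZ\right]\le P^2\left(\frac1{c_{44}}+\frac9{4c'}\right)K_{\rm arm}.$$

Since $K(\phi,\phi)=\rho\omega^2\|\phi\|^2$, the nonuniform axial motion of the four arms accounts for at most $0.043\|\phi\|^2$.

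The other components are $\phi_z$, the part of $\phi_x$ outside the $x$ arms, and the part of $\phi_y$ outside the $y$ arms. Wirtinger's inequality on segments of length at most $b$, with Eq. (5) in the column, bounds their total by $3P^2K/2c'\le0.019\|\phi\|^2$.

Let $U(x)$ be the cross-section average of $\phi_x$ in the arm $b/2<x<L/2$, and let $|\cdot|_a$ be the $L^2$ norm on this interval. We have shown that

$$0.938\,\|\phi\|^2\le4b^2|U|_a^2\le\|\phi\|^2.\tag{15}$$

More than 93% of the kinetic energy is thus in the uniform axial motion of the arms.

We now relate $U$ to its end value $U_0=U(L/2)$. Let $E=130.4$ GPa and $\nu=0.278$ be the Young modulus and Poisson ratio along the arm. Set $q^2=\rho\omega^2/E$ and

$$R(x)=U_0\cos q(L/2-x)-U(x).$$

Let $F$ solve $F''+q^2F=R$, with $F=F'=0$ at $x=b/2$. Then $F'(x)=\int_{b/2}^xR(x')\cos q(x-x')\,dx'$, and

$$|F'|_a\le\frac a{\sqrt2}|R|_a,\qquad|F''|_a\le\left(1+\frac{qa}{\sqrt2}\right)|R|_a .$$

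We test the mode equation with the field $(F,-\nu yF',-\nu zF')$ in this arm, extended by zero. Its only normal stress is $EF'$, along $x$. After one integration by parts, we find

$$Eb^2|R|_a^2=\nu\int\left[2c_{44}F''(y\varepsilon_{xy}+z\varepsilon_{xz})-\rho\omega^2F'(y\phi_y+z\phi_z)\right].$$

The integral of $y^2+z^2$ over a section is $b^4/6$, and one arm holds at most a quarter of the strain energy. Equations (2) and (3) therefore give

$$\frac{2b|R|_a}{\|\phi\|}\le\frac{\nu qb}{\sqrt6}\left[\sqrt{\frac{c_{44}}E}\left(1+\frac{qa}{\sqrt2}\right)+\frac{qa}{\sqrt2}\sqrt{\frac{\rho\omega^2P^2}{c'}}\,\right]<0.07 .$$

Here we used $qb\le0.306$ and $1.276\le qa\le1.755$, from Eq. (14). Combining this with Eq. (15), the effective mass is

$$M=\frac{\rho\|\phi\|^2}{U_0^2}=\frac{2\rho b^2a}{\lambda^2}\left(1+\frac{\sin2qa}{2qa}\right),\qquad0.898\le\lambda\le1.07 .$$

With $2\rho b^2a=13.72$ µg, it lies between 10 and 21 µg.

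We can now evaluate Eq. (13) at the lowest allowed frequency. For $w=80$ µm and $\ell=1.1$ mm, we have $64\xi^2\le1.21\times10^4$ and $e^{\kappa\ell}>1.3\times10^{16}$, so $Q_{\rm cl}>10^{12}$. Thinner stems of the same length give a larger bound, which completes the proof of Eq. (1). For $w=20$ µm, a length of 0.3 mm is enough.

This bound is nearly four orders of magnitude above the simulated limit of Ref. [2], with a smaller mass and a support eight times thicker. It is also more conservative than the criterion of Ref. [1], which counts the energy in the outer part of the support as lost. By Eqs. (10) and (11), the energy fraction beyond $s$ is at most $31\xi^2e^{-2\kappa s}$. For the 80-µm stems, this is already below $10^{-12}$ at $s=0.55$ mm.

Identical mirrors on the four end faces preserve the symmetry. The trial field extends into them as a rigid translation, so the upper bound in Eq. (14) is unchanged. Equation (13) then applies at the loaded frequency. Likewise, errors that respect the three mirror planes, such as a uniform over-etch or unequal stem lengths, open no radiation channel.

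Other errors do open one, and Eq. (1) does not cover them. We give here only a thin-rod estimate. If one pillar is shifted by $\Delta$ along its axis, the center moves by $k\Delta U_0$. It drives the stems, taken as non-reflecting, whose flexural impedance has the real part $2\rho w^2(\omega w\sqrt{E/12\rho}\,)^{1/2}$ [15]. With $M\simeq\rho b^2L$, this gives

$$Q_{\rm cl}^{-1}\simeq\frac2\pi\,\frac{w^2}{b^2}\left(\frac{kw}{\sqrt{12}}\right)^{1/2}(k\Delta)^2 .$$

Keeping $Q_{\rm cl}$ above $10^9$ would require $\Delta\lesssim25$ nm for $w=80$ µm, or $\Delta\lesssim140$ nm for $w=20$ µm.

For misalignments, this quadratic law can be overcome by using more arms. Consider a device invariant under rotation by $2\pi/N$ about $z$, with $N$ even. For $N>4$, it can be made of a hexagonal crystal, which is elastically isotropic about its axis. Fields fall into classes of azimuthal order $j$ modulo $N$, and the rigid motions belong to $j=0,\pm1$.

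In any other class, a field is orthogonal to the rigid motions on each segment of the stem. Korn's inequality [13], summed over the segments, then gives a cutoff proportional to $1/w$, below which Eq. (6) holds with some $\kappa>0$. We call these classes *closed*. A threefold axis leaves no closed class, so this protection is not available in quartz.

Alternate extension and compression of $N$ radial arms belongs to the class $j=N/2$. Let $\phi$ be a mode of this class, below the cutoffs of all closed classes. We assume that no other mode of a closed class has the same frequency.

Consider an error described by a vector $\mathbf d$ in the plane, in the sense that rotating the device by $2\pi/N$ amounts to rotating $\mathbf d$. Examples are an offset or a tilt of the stem, a miscut of the crystal, and a thickness gradient across the head. Then, for small $\mathbf d$ and on any passive mount,

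$$Q_{\rm cl}^{-1}\le B\left(|\mathbf d|^{N/2-1}+e^{-\kappa'\ell}\right),\tag{16}$$

with positive constants $B$ and $\kappa'$ independent of $\mathbf d$, of $\ell$ and of the mount.

To prove this, map the device onto its nominal shape and expand the stiffness and mass forms in powers of $d_\pm=d_x\pm id_y$. By the rotation property, the coefficient of $d_+^md_-^n$ shifts the class by $|m-n|\le m+n$. In the perturbation series for $\phi$, the equation for the term of order $n$ therefore involves only classes with $|j-N/2|\le n$.

For $n\le N/2-2$, all these classes are closed. On them, the unperturbed operator is invertible orthogonally to $\phi$. The equation can thus be solved once its component along $\phi$ has fixed the frequency shift. Its solution decays exponentially, by the weighted estimate of Eqs. (6) and (9) applied with an exponentially decaying source.

Truncate the series at order $N/2-2$ and cut it off at the ends of the stems. The residual $r(y)$ is then bounded by a constant times $(|\mathbf d|^{N/2-1}+e^{-\kappa'\ell})$ times the $H^1$ norm of $y$. By Korn's inequality, the square of this norm is equivalent to $K(y,y)+\langle y,y\rangle$, uniformly in $\ell$. The Riesz representation for this scalar product splits $r$ into two parts of the types $r_1$ and $r_2$, and Eq. (12) gives Eq. (16).

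With eight arms, the loss due to misalignment is at most cubic, even on a resonant mount. The first-order version of this selection rule is known from the balancing of vibrating gyroscopes [16], and higher-order laws are known for periodic structures [17]. We have not evaluated $B$, which grows when other modes are close in frequency. An error confined to a single arm is not suppressed by this mechanism.

In summary, crossing two micropillars gives a compression mode that is exactly trapped by its support. For the symmetric device, the clamping-limited quality factor provably exceeds $10^{12}$ at the frequency and mass scale of existing micropillars, without a thin membrane or a tuned frame. No device has been built or simulated here, and a measured $Q$ would also include coating, surface and bulk losses. Using the design will require mirrors on the side faces of the etched structure, control of the errors discussed above, and a study of its low-frequency suspension modes, which caused instabilities in Ref. [2].
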